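# Models of zero-range interaction for any number of bosons at unitarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct, for every $N$, the Hamiltonian of $N$ identical bosons in three dimensions with a two-body interaction of zero range and infinite scattering length. The Bethe–Peierls condition is left unmodified. Triple collisions are governed by Efimov's three-body parameter, with an arbitrary non-zero probability of recombination. We prove that no new parameter arises at any $N\ge6$: once the dynamics of at most five bosons is fixed, there is exactly one maximal dissipative Hamiltonian for each larger number. For four and five bosons, any further freedom is confined to finitely many angular channels. The main step is a rigidity theorem, valid also without losses: for $N\ge6$, a solution of the Schrödinger equation that does not populate the Efimov channel does not interact at all.

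## 1. Introduction. How many parameters?

Consider $N$ identical spinless bosons in $\mathbb R^3$ that move freely except at collisions, where the wave function obeys the Bethe–Peierls condition with infinite scattering length,

$$\Psi=\frac{\xi}{|x_i-x_j|}+o(1)\qquad\text{as }x_i-x_j\to0 .\tag{1.1}$$

Already for $N=3$ this does not determine the dynamics. Following the work of Thomas [21] and of Skornyakov and Ter-Martirosyan [18], it was understood by Danilov [8] and by Minlos and Faddeev [15] that a second condition is needed at the triple collision. In Efimov's description [9], there is one angular channel in which the wave function behaves like $\rho^{-2}(c_-\rho^{-is_0}+c_+\rho^{is_0})$ as the hyperradius $\rho$ tends to zero. The second condition reads

$$c_+=\zeta\,c_- .\tag{1.2}$$

For $|\zeta|=1$ one obtains the self-adjoint models studied by Michelangeli [14], who lists their extension to many particles as an open direction. For atoms in the laboratory $|\zeta|<1$, since part of the incoming flux recombines into deep molecules [5].

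The basic question for the many-body problem is whether each further particle brings a further parameter. If it did, the model would predict nothing about a gas.

*Physical* investigations suggest that it does not. Computations for four to six bosons show no need for additional forces [3, 17, 19], although a four-body scale has also been advocated [23]. The question is discussed in the reviews [13] and [16, Sect. 12.2]. Scale invariance alone cannot settle it: three fermions and a lighter particle are predicted to need a four-body parameter at certain mass ratios [7].

*Mathematical* investigations of $N$ bosons have modified (1.1) by few-body repulsions strong enough to remove the collapse. This goes back to a suggestion in [15] and to the Dirichlet forms of [1]. It was carried out for three bosons in [2, 14], and for all $N$ by Ferretti and Teta [10]. To our knowledge, no Hamiltonian with the conditions (1.1)–(1.2) has been constructed for general $N$.

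Our main results are Theorems 5.2, 6.2 and 6.4, and Corollary 6.5.

- For $N\ge6$, every solution of the stationary Schrödinger equation with (1.1) and $c_+=c_-=0$ has $\xi=0$. No condition on its energy or growth is needed.
- For every $|\zeta|<1$ and every $N$ there is a maximal dissipative, discretely scale invariant Hamiltonian $H_N$. Wherever the particles split into separate clusters, it reduces to the sum of the cluster Hamiltonians.
- For $N\ge6$ it is the only maximal dissipative operator with this cluster property. An $N$-body force of vanishing range has no effect, however it is tuned. For $N=4,5$, the resolvent of any other such operator differs from that of $H_N$ by an operator of finite rank.
- For $N\ge6$, a state that never loses probability evolves freely. For three bosons, by contrast, there are lossless interacting states [22].

Two matters remain open. We do not prove that the finite-dimensional spaces $\mathcal K_4,\mathcal K_5$, which carry the possible freedom for four and five bosons, are trivial. If they are, as we expect, then $\zeta$ alone determines $H_N$ for all $N$. Also, our construction requires $|\zeta|<1$, although $|\zeta|$ may be arbitrarily close to $1$. The rigidity theorem does not involve $\zeta$.

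The proof runs as follows. A new parameter can only come from a solution that reaches the $N$-body collision without loss, hence with $c_\pm=0$. Such a solution has vanishing averages over three-body hyperspheres, up to the radius at which a hypersphere touches a fourth particle. At that radius the average develops a singularity for each three-body channel present. These singularities cannot cancel, because their exponents are transcendental and pairwise incongruent modulo $\mathbb Z$. With six particles, the resulting relations eliminate all interacting channels.

The channel expansions are those of Efimov [9] and Werner and Castin [22], and are known in field theory as operator product expansions [12]. The comparison of expansions in overlapping clusters is inspired by the analytic bootstrap [11] and by corner scattering [4]. Section 6 uses the Floquet method for periodic ends [20].

**Notation.** Scalar products are anti-linear in the first entry. An operator $H$ is *maximal dissipative* if $\operatorname{Im}\langle u,Hu\rangle\le0$ on its domain $\mathcal D(H)$ and $H-i$ is onto. We write $P$ for $-\Delta$ computed away from the planes $x_i=x_j$, and $\|\cdot\|_O$ for the norm of $L^2(O)$. A function is *symmetric* if it is invariant under permutations of the particles. The harmonic polynomials of degree $\ell$ on $\mathbb R^3$ form the space $\mathcal Y_\ell$. Finally, $s_0\approx1.006$ is the unique positive root of $s\cosh\frac{\pi s}2=\frac8{\sqrt3}\sinh\frac{\pi s}6$ (see [14, Sect. 6.1]), and $\lambda=e^{\pi/s_0}$.

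## 2. General extension scheme

### 2.1. Regular operators

Let $X_n=\{x\in\mathbb R^{3n}:\sum x_i=0\}$, $R=|x|$ and $\nu=(3n-5)/2$. Let $\mathcal H_n$ be the symmetric subspace of $L^2(X_n)$. We say that $K$ is *of lower order* relative to $H$ if

$$\|Ku\|\le C\|u\|^{1/2}(\|u\|+\|Hu\|)^{1/2},\qquad u\in\mathcal D(H).$$

An operator $H$ on $\mathcal H_n$ acting as $P$ is *regular* if it has the following properties.

- **(R1)** $H$ is maximal dissipative, and $H^*$ is the complex conjugate of $H$.
- **(R2)** $\mathcal D(H)$ is invariant under $x\mapsto\lambda^{\pm1}x$, and $(-\infty,0)$ lies in the resolvent set.
- **(R3)** For $\chi\in C_0^\infty(\mathbb R)$, multiplication by $\chi(R^2)$ preserves $\mathcal D(H)$ and is compact from $\mathcal D(H)$ to $\mathcal H_n$. Moreover, $\chi(R^2)R\partial_R$ is of lower order.

We take for $H_2$ the two-body operator defined by (1.1): it is free in the higher partial waves, and in the $s$-wave $Ru$ obeys the Neumann condition. It is non-negative, self-adjoint and regular.

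### 2.2. Local domains and realisations

We proceed by induction on $n$. Suppose that $H_2,\dots,H_{n-1}$ are regular and that, from $H_3$ on, they are realisations in the sense defined below.

By (R1) and (R2), $\|(H_k-E)^{-1}\|\le C_\epsilon/|E|$ for $\epsilon\le\arg E\le\pi+3\epsilon$ and all small $\epsilon$. Hence $e^{-itH_k}$ extends to a bounded analytic semigroup in a sector below the positive $t$-axis.

Let $\pi$ be a partition of the particles into at least two blocks $C$. Write $x=((x^C),z)$, with $x^C\in X_{|C|}$ the internal coordinates and $z$ orthonormal coordinates for the centres of mass. Put $\rho_C=|x^C|$. Define

$$H_\pi=\sum_CH_{|C|}-\Delta_z$$

as the generator of the tensor product of the semigroups; one-particle blocks contribute nothing to the sum. This operator satisfies (R1). For $x\ne0$, let $\pi(x)$ be the partition into blocks of coinciding particles.

Let $\mathcal D_{\rm loc}$ consist of the symmetric functions on $X_n\setminus\{0\}$ that agree near each $x$ with an element of $\mathcal D(H_{\pi(x)})$. Let $\mathcal D_c$ be the subspace of those with compact support in $X_n\setminus\{0\}$. A *realisation* is an operator on $\mathcal H_n$ that acts as $P$ and satisfies

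$$\mathcal D_c\subset\mathcal D(H)\subset\mathcal D_{\rm loc}.$$

The choice of a realisation is thus the choice of a boundary condition at the $n$-body collision.

Call a smooth symmetric function *admissible* if near each $x\neq0$ it is a smooth function of the variables $\rho_C^2$ and $z$ of $\pi(x)$. Functions of $R$ are admissible. So are symmetrised radial bumps of small support about any point, and hence admissible partitions of unity exist.

**Lemma 2.1.** *Let $\chi$ be admissible, and let $O\Subset O'\Subset X_n\setminus\{0\}$.*

*(i) Multiplication by $\chi$ preserves $\mathcal D_{\rm loc}$.*

*(ii) For $u\in\mathcal D_{\rm loc}$,*
$$\|[P,\chi]u\|_O\le C\|u\|_{O'}^{1/2}(\|u\|_{O'}+\|Pu\|_{O'})^{1/2}.$$
*Sets on which $\|u\|_{O'}+\|Pu\|_{O'}$ is bounded are precompact in $L^2(O)$.*

*(iii) For symmetric $u,f\in L^2_{\rm loc}$, one has $u\in\mathcal D_{\rm loc}$ and $Pu=f$ if and only if $\int u\,Pv=\int fv$ for all $v\in\mathcal D_c$.*

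*(iv) If $v\in\mathcal D_c$ is supported in $O$ and $E\in\mathbb R_-\cup i\mathbb R_+$ is large, then $|E|\,\|v\|\le C\|(P-E)v\|$.*

*(v) The form $\mathfrak d(u,v)=i\langle u,Pv\rangle-i\langle Pu,v\rangle$ is non-negative on $\mathcal D_c$. For real $\chi$, $u\in\mathcal D_{\rm loc}$ and $v\in\mathcal D_c$, one has $\mathfrak d(\chi u,v)=\mathfrak d(u,\chi v)$.*

*Proof.* Fix a ray in the sector of analyticity. For $E\in\mathbb R_-\cup i\mathbb R_+$, the resolvent of $H_\pi$ is the Laplace transform of the semigroup along this ray, so it is $O(1/|E|)$. If $K$ is of lower order relative to one factor, then $\|Ke^{-itH_\pi}\|\le C(1+|t|^{-1/2})$ on the ray. Hence $K$ is of lower order relative to $H_\pi$.

Tensor products of domains form a core. By (R3), a cut-off $\chi_0(z)\prod\chi_C(\rho_C^2)$ therefore preserves $\mathcal D(H_\pi)$, is compact on it, and has a commutator $-2\nabla\chi\cdot\nabla-\Delta\chi$ of lower order. By approximation, the same holds for every $C_0^\infty$ function of $(\rho_C^2,z)$. This proves (i).

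Now let $x'$ be a point where particles of different blocks of $\pi$ do not coincide, and let $\pi'=\pi(x')$. For each block $C$, a small bump centred at $x'^C$ maps $\mathcal D(H_{|C|})$ and $\mathcal D(H_{\pi'|_C})$ into each other, with a commutator of lower order. If $x'^C=0$ the two operators coincide. Otherwise this follows by induction, because $H_{|C|}$ is a realisation. Taking tensor products, we see that $\mathcal D(H_\pi)$ and $\mathcal D(H_{\pi'})$ have the same germs at $x'$. So, on a small ball about $x$, the spaces $\mathcal D_{\rm loc}$ and $\mathcal D(H_{\pi(x)})$ have the same compactly supported elements.

Statements (ii) and (iv) follow from the estimates for $H_\pi$, by inserting cut-offs and absorbing the commutators of lower order. The identity in (v) expresses the formal antisymmetry of $[P,\chi]$. Positivity then follows from a partition $\sum\chi_j^2=1$ and the dissipativity of each $H_\pi$.

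The "only if" part of (iii) is (R1) for $H_\pi$. For the converse, let $T=H_\pi+1$ and $K=[P,\chi]$, with $\chi$ a small bump. Let $\chi_1=1$ near its support. Then
$$\chi u=T^{-1}\big(\chi(f+u)+K\chi_1u\big).$$
By transposition and interpolation, $T^{-\alpha}KT^{-\gamma}$ is bounded when $\alpha,\gamma\ge0$ and $\alpha+\gamma>\frac12$. Thus $\chi_1u\in\mathcal D(T^\gamma)$ implies $\chi u\in\mathcal D(T^{\gamma+1/3})$ for $\gamma\le\frac23$. Three steps give $\chi u\in\mathcal D(T)$. ∎

Choose real $\eta\in C_0^\infty(0,\infty)$ so that the functions $\eta_j=\eta(\lambda^jR)$ satisfy $\sum_j\eta_j^2=1$. Put $\chi_k=\sum_{|j|\le k}\eta_j^2$. The *loss rate* of $u\in\mathcal D_{\rm loc}$ is

$$\mathfrak D(u)=\sum_j\mathfrak d(\eta_ju,\eta_ju)=\lim_k\mathfrak d(u,\chi_ku)\in[0,\infty].$$

We call $u$ *conservative* if $\mathfrak D(u)=0$. By the Cauchy–Schwarz inequality, this means that $\mathfrak d(u,v)=0$ for all $v\in\mathcal D_c$. By Lemma 2.1(iii), it is equivalent to $\bar u\in\mathcal D_{\rm loc}$.

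### 2.3. Discretely homogeneous solutions

Let $\mathcal L$ be the space of symmetric $u\in L^2_{\rm loc}$ with $u(\lambda x)=\lambda^{-\nu}u(x)$, normed by $\|u/R\|_{\{1<R<\lambda\}}$. Consider the analytic family

$$P(s)=R^{2-s}PR^s=R^2P-2s(R\partial_R+\nu)-s^2:\ \mathcal L\cap\mathcal D_{\rm loc}\to\mathcal L .$$

**Lemma 2.2.** *$P(s)$ is Fredholm of index zero. If $\operatorname{Re}s=0$ and $P(s)u=0$, then $R^su$ is conservative.*

*Proof.* By Lemma 2.1(ii), the kernel is finite-dimensional and the range is closed. By Lemma 2.1(iii), the annihilator of the range under the bilinear pairing is $\ker P(-s)$. So the index is both constant and odd in $s$.

For $U=R^su$ we have $\mathfrak d(\eta_0U,\eta_0U)=i\int\bar U[P,\eta_0^2]U$. If $\operatorname{Re}s=0$, rescaling every shell to $\{1<R<\lambda\}$ replaces $\eta_0^2$ by $\sum_j\eta_j^2=1$. Hence the integral vanishes. ∎

## 3. Three-body channels

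### 3.1. Classification

On $X_3$ use the coordinates $r=(x_1-x_2)/\sqrt2$ and $w=\sqrt{2/3}\,\big(x_3-\frac{x_1+x_2}2\big)$, with $\rho^2=r^2+w^2$.

Let $\psi\in\mathcal D_{\rm loc}$ solve $P\psi=0$. Near $r=0$, its $s$-wave part multiplied by $|r|$ is an even harmonic function of $(|r|,w)$, and the remainder is harmonic. Thus
$$\psi=\psi'/|r|+\psi'',\qquad\psi''|_{r=0}=0,$$
where $\psi',\psi''$ are analytic and obey the usual interior estimates. We call $\psi'|_{r=0}$ the *charge* of $\psi$.

For $n=3$, the operator $P(0)$ is self-adjoint, has compact resolvent, and commutes with all dilations. Restricting it to homogeneous functions gives a real orthonormal basis $(\phi_a)$ of the symmetric functions on $\mathbb S^5$, with eigenvalues $s_a^2$. We take $s_a\ge0$ or $s_a\in i\mathbb R_+$. The *channels* $\psi_a=\rho^{s_a-2}\phi_a$ solve $P\psi_a=0$.

On the span of the channels, the interior estimates give $|\psi(\omega)|\le C\sum|x_i-x_j|^{-1}\|\psi\|_{\{1/2<\rho<2\}}$ for $\omega\in\mathbb S^5$. Bessel's inequality and integration over $\omega$ then yield

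$$\sum_a4^{-|s_a|}<\infty.\tag{3.1}$$

Define polynomials with integer coefficients, monic in $s$, by

$$p_0=1,\qquad p_\ell(s,\tau)=(s+\ell\tau)\,p_{\ell-1}-(1-\tau^2)\,\partial_\tau p_{\ell-1}.$$

Put $A(s)=p_{\ell+1}(s,0)$ and $Z(s)=p_\ell(s,i\sqrt3)$. Efimov's equation takes the form

$$A(s)\cos3\theta=\tfrac8{\sqrt3}\operatorname{Im}\big(e^{i\theta}Z(s)\big),\qquad\theta=\tfrac\pi6(s+3\ell).\tag{3.2}$$

The following classification is known to physicists [9, 22]. We prove it because we must also exclude integer exponents.

**Lemma 3.1.** *The channels can be chosen so that each is of one of three types:*

- *a* free *channel, that is, a harmonic polynomial vanishing on the coincidence planes;*
- *the* Efimov *channel $\psi_0$, with exponent $is_0$ and charge $c|w|^{is_0-1}$, $c\ne0$;*
- *an* interacting *channel, with charge $|w|^{s-1-\ell}F(w)$, $0\ne F\in\mathcal Y_\ell$, where $s>\max(1,\ell)$ is a non-integer root of (3.2).*

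*Proof.* A channel without charge is harmonic on $\mathbb R^6\setminus\{0\}$, hence free. Decomposing the eigenspaces under $O(3)$, we may assume that any other channel $\psi$ has angular momentum $\ell$, parity $(-1)^\ell$, and charge $|w|^{s-1-\ell}F(w)$.

Write $|w|=\rho\sin\beta$. Let $\varphi\sim\beta^{\ell+1}$ solve
$$-\varphi''+\ell(\ell+1)\sin^{-2}\!\beta\;\varphi=s^2\varphi .$$
Put $\mathcal F_s=\rho^s\varphi(\beta)|r|^{-1}|w|^{-1-\ell}F(w)$, and let $\mathcal S_s$ be its sum over the three pairs. This sum is harmonic off the planes. As $r\to0$,

$$\mathcal S_s=|w|^{s-1-\ell}F(w)\Big(\frac{\varphi(\pi/2)}{|r|}-\frac{D(s)}{|w|}\Big)+o(1),\qquad D(s)=\varphi'(\tfrac\pi2)-(-1)^\ell\tfrac8{\sqrt3}\varphi(\tfrac\pi6).$$

Suppose first that $s\notin\ell+2+2\mathbb N_0$. Then $\varphi(\pi/2)\ne0$, and $\mathcal S_s-\varphi(\pi/2)\psi$ is harmonic on $\mathbb R^6\setminus\{0\}$. Its degree, angular momentum and parity force it to vanish. Hence $D(s)=0$.

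*Small exponents.* For $\ell=0$ we have $D(s)=\cos\frac{\pi s}2-\frac8{\sqrt3\,s}\sin\frac{\pi s}6$. This is negative on $[0,1]$, and its only imaginary zeros are $\pm is_0$. The function $\mathcal S_{is_0}$ is the Efimov channel.

For $\ell\ge1$ and $s^2\le\ell^2$, put $\varphi_*=\sin^{\ell+1}\beta$. The identity
$$\varphi'\varphi_*-\varphi\varphi_*'=\big((\ell+1)^2-s^2\big)\int_0^\beta\varphi\varphi_*$$
shows that $\varphi/\varphi_*$ is positive and increasing. It also gives
$$\varphi'(\tfrac\pi2)\ge\tfrac{2\ell+1}{2\ell+3}\,2^{\ell+1}(1-2^{-2\ell-3})\,\varphi(\tfrac\pi6).$$
So $D(s)>0$: for $\ell=1$ because of the sign in $D$, and for $\ell\ge2$ because the constant exceeds $5$.

*The equation.* For $s>\ell$, the function $\varphi$ is a non-zero multiple of the imaginary part of
$$(\partial_\beta-\ell\cot\beta)\cdots(\partial_\beta-\cot\beta)\,e^{is\beta}=i^\ell e^{is\beta}p_\ell(s,i\cot\beta).$$
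This turns $D(s)=0$ into (3.2). The $k$-th factor multiplies the Wronskian of $e^{\pm is\beta}$ by $s^2-k^2$. Evaluation at $\pi/2$ gives $p_\ell(s,0)\,p_{\ell+1}(s,0)=\prod_{|k|\le\ell}(s-k)$, whence

$$A(s)=\prod_{j=0}^\ell(s-\ell+2j).\tag{3.3}$$

*The integers $s=\ell+1+2k$.* Here $\varphi'(\pi/2)=0$, and $\varphi(\pi/6)$ is a non-zero multiple of
$${}_2F_1\big(-k,k+\ell+1;\tfrac12;\tfrac34\big)=\sum_j\frac{(-k)_j(k+\ell+1)_j}{(2j)!}\,3^j .$$
Each Pochhammer symbol is divisible by $j!$, and the power of $3$ dividing $\binom{2j}j$ is at most $2j<3^j$. So every term with $j\ge1$ has positive $3$-adic valuation. Hence $D(s)\ne0$.

*The integers $s=\ell+2+2k$.* Here $\mathcal F_s$ is a harmonic polynomial and $c=\partial_s\varphi(\pi/2)\ne0$. The function $h=\partial_s\mathcal S_s-c\psi$ has no charge, so it is harmonic. It equals $\mathcal S_s\log\rho$ plus a homogeneous function, which forces $\mathcal S_s=0$.

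On the complex cone $\rho^2=0$, the polynomial $\mathcal F_s$ is a non-zero multiple of $(w^2)^kF(w)$. By covariance we may take $F=(m\cdot w)^\ell$ with $m^2=0$. Choose complex Jacobi vectors for the three pairs, with sum zero, such that both $w^2$ and $m\cdot w$ take the values $1,1,-2$. This gives $2+(-2)^{k+\ell}=0$, so $(\ell,s)$ is $(1,3)$ or $(0,4)$.

In these two sectors there is no symmetric harmonic polynomial of degree $s-2$. Thus $h=0$, and $s$ is a double zero of $D$. But the derivative of the difference of the two sides of (3.2) equals $-6+4\pi/\sqrt3$ and $1+2\pi/(3\sqrt3)$ respectively, a contradiction. ∎

### 3.2. Arithmetic of the exponents

**Lemma 3.2.** *The exponents of interacting channels are transcendental. If two of them differ by an integer, then they are equal and belong to the same $\ell$.*

*Proof.* With $Q=e^{2i\theta}$ and $c=8Z/(i\sqrt3A)$, equation (3.2) reads

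$$Q^3-cQ^2-\bar cQ+1=0.\tag{3.4}$$

Suppose $s$ is algebraic. Then so is $Q=(-1)^\ell e^{i\pi s/3}$, and the Gelfond–Schneider theorem shows that $s$ is rational. Thus $Q$ is a root of unity of degree at most $3$ over $\mathbb K=\mathbb Q(i\sqrt3)$, and $c\in\mathbb K$.

- In degree $1$, $Q^6=1$. Then $s$ is an integer, which is excluded.
- In degree $2$, $Q^{12}=1$ and $Q^2\in\mathbb K$. Then $s\in\frac12+\mathbb Z$, and (3.4) gives $c=Q^{-2}$. But $2^\ell Z$ is an algebraic integer and $2^{\ell+1}A$ is odd, so $c$ has positive $2$-adic valuation.
- In degree $3$, $Q^{18}=1$ and $Q^3\in\mathbb K$. Then (3.4) gives $Q^3=-1$, so $Q\in\mathbb K$.

Each case is contradictory, so $s$ is transcendental.

Now let $s'=s+m$, $m\in\mathbb Z$, be an exponent belonging to $\ell'$. Its $Q'$ is a constant multiple of $Q$. Since $s$ is transcendental, $\overline{\mathbb Q}(s,Q)$ is an algebraic function field, and both cubic equations hold in it. We expand them at a place over $s=\infty$.

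There $Q^3=-1$. Write $\theta=\vartheta+\varepsilon/3$, with $\vartheta\in\{\frac\pi2,\pm\frac\pi6\}$ and $\varepsilon=O(1/s)$. The series $\varepsilon$ is the same for $Q$ and for $Q'$. With $L=\ell(\ell+1)$, the recursion gives
$$p_\ell=s^\ell+\tfrac L2\tau s^{\ell-1}+\Big(\tfrac{L(L-2)}8\tau^2-\tfrac{L(\ell-1)}6\Big)s^{\ell-2}+\cdots .$$
Hence, with $g=8/\sqrt3$, equation (3.2) becomes
$$\cos(3\vartheta+\varepsilon)=\frac gs\Big(1+\frac{5L}{4s^2}\Big)\sin\Big(\vartheta+\frac\varepsilon3+\frac{\sqrt3L}{2s}\Big)+O(s^{-4}).$$
Solving it, we find
$$\sin\varepsilon=\frac gs\Big[1-\Big(\frac{32}{27}+\frac L{12}+\frac{3L^2}8\Big)\frac1{s^2}+O(s^{-3})\Big]\qquad\text{if }\vartheta=\tfrac\pi2,$$
$$\sin\varepsilon=-\frac g{2s}\Big[1\pm\Big(\frac{3L}2-\frac43\Big)\frac1s+O(s^{-2})\Big]\qquad\text{if }\vartheta=\pm\tfrac\pi6 .$$

The leading coefficients show that the expansions for $(s,\ell)$ and $(s+m,\ell')$ are of the same kind. In the first case, comparison gives $m=0$ and then $L=L'$. In the second case, opposite signs would give $m\equiv\pm\frac83\pmod1$. So the signs agree, and
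$$|m|=\tfrac32|\ell-\ell'|(\ell+\ell'+1).$$
On the other hand, $Q$ is not constant and so has a pole. By (3.3) and (3.4), at that pole $|s|\le\ell$ and $|s+m|\le\ell'$. Hence $|m|\le\ell+\ell'$, which forces $\ell=\ell'$ and $m=0$. ∎

Thus the channels with a given interacting exponent $s$ span a space $\{\psi_F:F\in\mathcal Y_\ell\}$, parametrised by the charge.

### 3.3. The trimer Hamiltonian

On functions $\rho^{-5/2}g(\rho)\phi_a$, the operator $P$ acts as the Bessel operator
$$B_s=-\partial_\rho^2+(s^2-\tfrac14)\rho^{-2},\qquad s=s_a;$$
see [6] for its standard properties. For $s_a>1$ it is essentially self-adjoint on $C_0^\infty$, and $\|g'\|^2\le\langle g,B_sg\rangle$.

In the Efimov channel, $g\sim\rho^{1/2}(c_-\rho^{-is_0}+c_+\rho^{is_0})$ and
$$\operatorname{Im}\langle g,B_{is_0}g\rangle=s_0(|c_+|^2-|c_-|^2).$$
We impose (1.2) with a fixed $|\zeta|<1$. The resulting operator is maximal dissipative, with essential spectrum $[0,\infty)$. It has no negative eigenvalue, since a real solution has $|c_+|=|c_-|$.

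Let $H_3$ be the direct sum of these operators. It is a realisation, by Lemma 2.1(iii). Properties (R1)–(R3) hold in each channel, and pass to the sum by the bound on $g'$ and because $s_a\to\infty$.

## 4. Short-scale structure of solutions

### 4.1. Channel expansions

The two-body channels $\psi_b(r)$ are $\psi_{\rm d}=1/|r|$ and the harmonic polynomials of even degree at least $2$. We choose them real and orthogonal on $\mathbb S^2$. Their exponents are $s_b=\deg\psi_b+\frac12$.

Let $\Omega\subset\mathbb R^{3N}\times\mathbb R$ be the set where no four particles coincide. The last variable $x_0$ is a free coordinate, included in $z$ together with the total centre of mass. It lets us treat a solution $u$ of energy $E$ as the zero-energy solution $u(x)\cosh(\sqrt E\,x_0)$.

A *solution* is a symmetric function $\Psi$ on $\Omega$ that agrees near each point with an element of $\mathcal D(H_\pi)$ and satisfies $P\Psi=0$. It is *Efimov-free* if, near each triple collision, it has no component along $\phi_0$. This notion does not depend on $\zeta$.

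A *stratum* is the set of configurations with a given partition. It is connected, being the complement of subspaces of codimension $3$ in a linear space.

**Lemma 4.1.** *Let $\Psi$ be Efimov-free. Near a point whose non-trivial blocks are $C_1,\dots,C_k$,*
$$\Psi=\sum_{\mathbf a}\psi_{a_1}(x^{C_1})\cdots\psi_{a_k}(x^{C_k})\,f_{\mathbf a}(\rho_1^2,\dots,\rho_k^2,z).$$
*The $f_{\mathbf a}$ are holomorphic on a common complex neighbourhood, where $|f_{\mathbf a}|\le C^{1+\sum|s_{a_i}|}$. If $f_{\mathbf a}$ vanishes for $\rho_1=0$, it vanishes identically.*

*Proof.* Write $s_i=s_{a_i}$. In the basis of products of channels, $H_\pi$ acts on $f_{\mathbf a}$ as
$$\mathcal B=-\sum_i\Big(\partial_{\rho_i}^2+\frac{2s_i+1}{\rho_i}\partial_{\rho_i}\Big)-\Delta_z ,$$
on $L^2(\prod\rho_i^{2s_i+1}d\rho_i\,dz)$. Let $\chi$ be a small radial bump. The function $h=\mathcal B(\chi f_{\mathbf a})$ is supported in a shell about the centre, and its norm is bounded uniformly in $\mathbf a$. We have

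$$\chi f_{\mathbf a}=\int_0^\infty e^{-t\mathcal B}h\,dt .\tag{4.1}$$

The kernel of $e^{-t\mathcal B}$ is the Gaussian in $z$ times the factors
$$(2t)^{-1}(\rho\rho')^{-s}I_s(\rho\rho'/2t)\,e^{-(\rho^2+\rho'^2)/4t},$$
which are entire in $\rho^2$. Recall that $|(q/2)^{-s}I_s(q)|\le e^{|q|}/\Gamma(s+1)$ for $s\ge-\frac12$. For complex $(\rho,z)$ near the centre and $(\rho',z')$ in the shell, the kernel is therefore bounded by
$$Ct^{-\dim z/2}e^{-c/t}\prod_i\frac{t^{-s_i-1}}{\Gamma(s_i+1)} .$$
Integration in $t$ gives the asserted bound. Finally, $\mathcal Bf_{\mathbf a}=0$ determines the Taylor coefficients in $\rho_1^2$ recursively from the first one. ∎

The Taylor coefficients of $f_{\mathbf a}$ at $\rho=0$ are real-analytic functions on the whole stratum. By (3.1) and the interior estimates for the channels, the series converges geometrically near the stratum. It may be differentiated and re-expanded at pair collisions term by term.

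For the triple $\{1,2,3\}$, with centre of mass $X$ and hyperradius $\rho$, each $x_j$ satisfies $|x_j-X|\le\sqrt{2/3}\,\rho$. Let $\mathcal T$ be the connected set of $(\rho,X,x_4,\dots,x_N,x_0)$ such that $x_4,\dots,x_N$ are distinct and lie outside this ball.

**Lemma 4.2.** *If $\Psi$ is Efimov-free, then $\int_{\mathbb S^5}\phi_0(\omega)\Psi(\rho\omega,z)\,d\omega=0$ throughout $\mathcal T$. If $\Psi$ and $\bar\Psi$ are both solutions, then $\Psi$ is Efimov-free.*

*Proof.* Test the equation against $g(\rho,z)\phi_0$ with $g\in C_0^\infty(\mathcal T)$. This shows that the integral solves an elliptic equation with analytic coefficients. It therefore vanishes on $\mathcal T$ if it vanishes on an open subset, which proves the first claim.

For the second claim, work near a point where only $x_1,x_2,x_3$ coincide. The boundary conditions for $\Psi$ and $\bar\Psi$ give $c_+=\zeta c_-$ and $c_-=\bar\zeta c_+$, so $c_\pm=0$. After a cut-off, the Efimov component is thus a limit, in the graph norm, of test functions supported in $\rho>0$.

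For test functions, (4.1) holds with either index $s=\pm is_0$. It passes to the limit because $|I_{\pm is_0}|\le CI_0$ on $\mathbb R_+$. The component is therefore both $\rho^{is_0-2}$ and $\rho^{-is_0-2}$ times an analytic function of $(\rho^2,z)$. Hence it vanishes near the point. It then vanishes on $\mathcal T$, and so almost everywhere near every triple collision. ∎

### 4.2. Spheres touching a singularity

Let $e\in\mathbb R^3$ be a unit vector. Let $g(w)=|w|^\sigma p(w)$, with $p$ a homogeneous polynomial, have irrational degree of homogeneity $\mu$. Define the Hadamard finite part

$$\mathcal R_eg=\mathrm{f.p.}\int_{w\cdot e=-1}g(w)\,dw .$$

**Lemma 4.3.** *Let $t_*>0$, $w=v-t_*e$ and $\delta=t_*-t$. Let $G(w,\delta)$ be analytic near $0$, and let $\chi(|w|)$ be a cut-off of small support, equal to $1$ near $0$. As $\delta\downarrow0$, the integrals*
$$\int_{|v|=t}\chi gG\,dS,\qquad\int_{|v|<t}(t^2-|v|^2)^{-1/2}\chi gG\,dv$$
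*have asymptotic expansions in the powers $\delta^j$ and $\delta^{\kappa+j}$, $j\in\mathbb N_0$, where $\kappa=\mu+2$ and $\kappa=\mu+\frac52$ respectively. The coefficient of $\delta^\kappa$ is $c\,G(0)\,\mathcal R_eg$, with $c\ne0$ depending only on $\kappa$ and $t_*$.*

*Proof.* On the sphere use $q=|w|\ge\delta$ and the azimuth about $e$. The surface element is $(t/t_*)\,q\,dq$ times that of the azimuth, and
$$w\cdot e=-\delta+(\delta^2-q^2)/2t_* .$$
The azimuthal mean of $pG$ is an analytic function $\sum_jm_j(\delta)q^{2j}$. Moreover,
$$\int_\delta^\infty\chi\,q^{\sigma+1+2j}\,dq=\text{const}-\frac{\delta^{\sigma+2+2j}}{\sigma+2+2j}.$$
This gives the first expansion. Its leading singular term arises by replacing $G$ with $G(0)$ and $w\cdot e$ with $-\delta$, which is the finite-part integral.

The second integral is an Abel transform of integrals of the first kind. It maps smooth terms to smooth terms, and $\delta^\kappa$ to $\mathrm B(\frac12,-\kappa-\frac12)\,\delta^{\kappa+1/2}$ modulo smooth terms. For irrational $\kappa$ this Beta factor is finite and non-zero. ∎

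We shall apply Lemma 4.3 to the sums of Lemma 4.1, where $\mu\equiv s_a\pmod1$. Free channels give smooth integrands. The channels with $s_a>M$ add up to a function whose order of differentiability tends to infinity with $M$. So the whole integral has an asymptotic expansion. Lemma 3.2 then gives the following principle.

**(S)** *If the whole integral is smooth up to $\delta=0$, the leading singular coefficient vanishes separately for each interacting exponent.*

To use (S), we need $\mathcal R_e$ to detect the channels. Let $\psi_a^b(w)$ be the coefficient of $\psi_b(r)$ in the expansion of $\psi_a$ at $r=0$, evaluated at $r=0$. It is homogeneous of degree $s_a-2-\deg\psi_b$. By $O(3)$ covariance it has the form $|w|^\sigma p(w)$. The *helicity* about $e$ is the angular momentum along $e$.

**Lemma 4.4.** *Let $s$ be an interacting exponent, and let $F\in\mathcal Y_\ell$.*

*(i) If $\mathcal R_e\psi_F^b=0$ for every two-body channel $b$, then $F=0$.*

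*(ii) Take $e$ as the third axis. If $\mathcal R_e\big(|w|^{s-1-\ell}F(w)(w_1\mp iw_2)^j\big)=0$, then $F$ has no component of helicity $\pm j$.*

*Proof.* (i) Define on $\mathbb R^3\times\mathbb R$
$$U(r,\tau)=\mathrm{f.p.}\int_{w\cdot e=\tau}\psi_F(r,w)\,dw .$$
For bounded $(r,\tau)$ and large $w$, the integrand is given by its convergent expansion at $r=0$. So the finite part exists and commutes with differentiation. The function $U$ is homogeneous of degree $s$ and continuous for $r\ne0$.

The other two coincidence planes are $w=\pm r/\sqrt3$. Hence, for $r\ne0$, the distribution $\Delta U$ consists of single layers on the hyperplanes $\tau=\pm r\cdot e/\sqrt3$. Their densities are non-zero multiples of $|r|^{s-1-\ell}F(r)$.

Near the negative $\tau$-axis, $U=\sum_b\psi_b(r)U_b(r^2,\tau)$. The hypothesis says that $U_b(0,\tau)=0$, and the Laplace equation then gives $U_b=0$. So $U$ vanishes on the wedge $\tau<-|r\cdot e|/\sqrt3$ and, by parity, on the opposite wedge.

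The two remaining wedges have opening $\pi/3$. On each of them $U$ is harmonic and vanishes on both faces. Odd reflection extends it to a continuous function on $\mathbb R^4\setminus\{0\}$ that is harmonic off the edge. The edge has codimension $2$ and is removable. A harmonic function on $\mathbb R^4\setminus\{0\}$ of non-integer degree is zero. Thus $U=0$, the layers vanish, and $F=0$.

(ii) Only the component of helicity $\pm j$ contributes. It is a multiple of $(w_1\pm iw_2)^jm(w_3,w^2)$, where $m$ is a polynomial with rational coefficients. Write $(q^2-1)^jm(-1,q^2)=\sum_km_kq^{2k}$, which is not zero. The integral is the same multiple of
$$-2\pi\sum_k\frac{m_k}{s-\ell+1+2k}.$$
The sum is a non-zero rational function over $\mathbb Q$, and $s$ is transcendental. ∎

## 5. Rigidity for six or more bosons

### 5.1. Absence of two simultaneous contacts

**Proposition 5.1.** *Let $N\ge6$, and let $\Psi$ be Efimov-free. On the stratum where exactly two disjoint pairs collide, the coefficient $f_{\rm dd}$ vanishes identically.*

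*Proof.* *Step 1.* Consider the stratum $\Sigma$ with blocks $\{1,4,5\}$ and $\{2,3\}$. We show that

$$f_{a\rm d}(0,0,z)=0\quad\text{on }\Sigma,\text{ for every interacting channel }a.\tag{5.1}$$

Place the centre of mass of $\{1,2,3\}$ at the origin, and the midpoint of $x_4,x_5$ at $y\ne0$. Take $x_6,\dots,x_N$ distinct and farther from the origin than $y$. Put
$$e=y/|y|,\qquad t_*=\sqrt{3/2}\,|y|,\qquad r'=(x_2-x_3)/\sqrt2,\qquad v=\sqrt{3/2}\,x_1 .$$
Then $\rho^2=r'^2+v^2$ is the squared hyperradius of $\{1,2,3\}$.

Fix a two-body channel $b$ for the pair $\{4,5\}$, and let $\Psi^b$ be its coefficient at $x_4=x_5=y$. By Lemma 4.2,

$$\int_{r'^2+v^2=t^2}\psi_0\,\Psi^b\,dS=0\qquad\text{for }0<t<t_* .\tag{5.2}$$

For $t\le t_*$, this sphere meets a triple collision only when $t=t_*$, at the three points $x_j=y$, $j=1,2,3$. Elsewhere the integrand has only pair singularities with analytic coefficients, located at fixed angles. That part of the integral is smooth up to $t=t_*$. By symmetry, the three points contribute equally.

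The point $x_1=y$ is $r'=0$, $v=t_*e$, and it belongs to $\Sigma$. Near it, the Jacobi vector from the pair $\{4,5\}$ to particle $1$ is $w=\frac23(v-t_*e)$, and
$$\Psi^b=\sum_{a,b'}\psi_a^b(w)\,\psi_{b'}(r')\,f_{ab'}(w^2,r'^2,z),\qquad\psi_0=\sum_{b'}\psi_{b'}(r')\,g_{b'}(r'^2,v).$$
Here $z$ is an affine function of $v$. The number $g_{\rm d}(0,t_*e)$ is a value of the charge of $\psi_0$, so it is not zero.

We have $dS=t\,|r'|\,dv\,d\hat r'$ and $r'^2=t^2-v^2$. Integration over the direction $\hat r'$ leaves only equal indices $b'$. The contribution of the point is therefore
$$t\sum_a\int_{|v|<t}(t^2-v^2)^{-1/2}\,\chi\,\psi_a^b(w)\,G_a\,dv,$$
with analytic $G_a$. At the point itself only $b'=\rm d$ survives, so that $G_a=4\pi\,g_{\rm d}\,f_{a\rm d}(0,0,z)$ there.

Fix an interacting exponent $s$, and define $F$ by $\psi_F=\sum_{s_a=s}f_{a\rm d}(0,0,z)\psi_a$. By (5.2) and (S), $\mathcal R_e\psi_F^b=0$. This holds for every $b$, so $F=0$ by Lemma 4.4(i). The points so obtained form an open subset of $\Sigma$, and (5.1) follows by analyticity.

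*Step 2.* Now let $x_6$ approach the pair $\{2,3\}$, with Jacobi vector $w'$. Expand $\Psi$ at the stratum with blocks $\{1,4,5\}$ and $\{2,3,6\}$. If $\xi_{a'}$ denotes the charge of $\psi_{a'}$, then (5.1) reads
$$\sum_{a'}\xi_{a'}(w')\,f_{aa'}(0,w'^2,z)=0 .$$
An interacting exponent $s'$ contributes only the powers $|w'|^{s'-1+2j}$. By Lemma 3.2, each exponent contributes zero separately. Charges with the same exponent are linearly independent on spheres. Hence $f_{aa'}(0,\cdot,\cdot)=0$. By Lemma 4.1, $f_{aa'}=0$ whenever both $a$ and $a'$ are interacting.

A free channel has no $s$-wave in any pair. So near this stratum $\Psi$ has no component that is an $s$-wave in both $\{4,5\}$ and $\{2,3\}$. Every Taylor coefficient of $f_{\rm dd}$ thus vanishes on an open subset of the two-pair stratum, hence on all of it. ∎

### 5.2. Absence of any contact

**Theorem 5.2.** *Let $N\ge6$. Every Efimov-free solution is harmonic on $\Omega$ and vanishes on the coincidence planes.*

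*Proof.* Let $\xi(y;x_3,\dots,x_N)$ be the charge at $x_1=x_2=y$. By Proposition 5.1, it is analytic across a single collision $x_j=x_k$ with $j,k\ge3$. Its mean over small spheres in $x_j-x_k$ is zero.

Near a triple collision, $\xi=\sum_a\xi_a(w)f_a(w^2,z)$. For each interacting exponent $s$, define $F_s(z)\in\mathcal Y_\ell$ by
$$\sum_{s_a=s}f_a(0,z)\,\xi_a(w)=|w|^{s-1-\ell}F_s(z)(w).$$
This is an analytic function on the stratum with one triple. By an *axis* we mean the line from the triple to one of the other $N-3$ particles. We show that all the $F_s$ vanish.

*Step 1: $F_s$ has no component of helicity $0$ about any axis.* Fix $y$ and the midpoint $m$ of $x_3,x_4$. Take the other particles distinct and farther from $m$ than $y$ is. The mean of $\xi$ over $|x_3-m|=t$ vanishes for small $t$, and by analyticity for all $t<|y-m|$.

At $t=|y-m|$ the sphere reaches the triple collisions $x_3=y$ and $x_4=y$, which contribute equally. At the first one, the normal to the sphere is the axis through $x_4$. By (S) and Lemma 4.4(ii), the claim holds on an open subset of the stratum. It extends to the whole stratum by analyticity, and to all axes by symmetry.

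Suppose that some $F_s$ is not identically zero, and let $\ell$ be the least angular momentum for which this happens. By Step 1, $\ell\ge1$. By Lemma 4.1, all interacting channels of smaller angular momentum are absent.

*Step 2: $F_s$ has no component of helicity $\pm j$, $j<\ell$, about any axis.* Fix $X=(2y+x_3)/3$, and let $y$ run over the sphere $|y-X|=t$. For small $t$, $\xi$ is orthogonal on this sphere to $\mathcal Y_j$, by the choice of $\ell$.

Take $x_4,\dots,x_N$ in general position, with $x_4$ the nearest to $X$. The orthogonality persists by analyticity for all $t<|x_4-X|$. Along the way, $x_3=3X-2y$ may meet another particle, but $\xi$ is analytic there.

At $t=|x_4-X|$ the sphere reaches the triple collision $y=x_4$. Its normal $e$ is the axis through $x_3$. Take $e$ as the third coordinate axis, and put $w=y-x_4$. Then $(w_1\mp iw_2)^j$ is a harmonic polynomial of degree $j$ in $y-X$, so it may be used as a test function. The claim follows from (S), Lemma 4.4(ii), analyticity and symmetry.

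*Step 3.* Take $s$ with angular momentum $\ell$. By Step 2, about each axis $e$ the polynomial $F_s$ is a combination of $(w_1+iw_2)^\ell$ and $(w_1-iw_2)^\ell$. Hence $e\cdot\nabla F_s=0$. There are $N-3\ge3$ axes, and generically they span $\mathbb R^3$. So $F_s=0$, a contradiction.

All interacting channels are therefore absent. Thus $\xi=0$ near the triple stratum, and by analyticity on the whole pair stratum. Consequently $\Psi$ is harmonic across simple pair collisions and vanishes there. The remaining strata have codimension at least $6$, so they are removable for $L^2_{\rm loc}$ harmonic functions. ∎

**Remark 5.3.** For $N=3$ the interacting channels are counterexamples. For $N=4$ and $N=5$, symmetry alone can remove the Efimov component. For $N=5$, say, that component depends on only two relative vectors, so it vanishes for every pseudoscalar $\Psi$. The charge depends on three vectors and is not so constrained. One should therefore not expect the theorem to hold below $N=6$.

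## 6. The canonical model

### 6.1. Exceptional channels

Let $n\ge4$, and let $H_2,\dots,H_{n-1}$ be regular realisations, with $H_2,H_3$ as above. For $n=5$, let $H_4$ be the operator defined in Subsection 6.2.

Let $\mathcal K_n$ be the span of the functions $\phi$ on the unit sphere of $X_n$ such that $R^{s-\nu}\phi$ is conservative and solves $Pu=0$, for some $s$ with $s^2\in(-\infty,1)$.

**Lemma 6.1.** *$\mathcal K_n=\{0\}$ for $n\ge6$, and $\dim\mathcal K_n<\infty$ for $n=4,5$. Let $u$ be conservative, with $Pu=0$, $u(\lambda x)=\lambda^{s-\nu}u(x)$ and $|\operatorname{Re}s|<1$. Then $u$ lies in $\mathcal K_n$ on every sphere.*

*Proof.* Let $n\ge6$. By Lemma 4.2 and Theorem 5.2, a conservative solution is harmonic away from the collisions of four particles. These have codimension $9$ and are removable. A non-zero harmonic function on $X_n\setminus\{0\}$ with the stated homogeneity has $|\operatorname{Re}s|\ge\nu>1$. Hence $u=0$.

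Let $n\le5$. We first check that conservative functions are preserved by *all* dilations. A partition has at most one block of size $k\ge3$. So $H_\pi=H_k\otimes1+1\otimes H'$, with $H'\ge0$ self-adjoint and homogeneous. By the spectral theorem for $H'$ and the resolvent bound for $H_k$, the domain of $H_\pi$ is the intersection of the two domains. It remains to note that $\mathcal D(H_k)\cap\mathcal D(H_k^*)$ is dilation invariant. For $k=3$ it is given by $c_\pm=0$. For $k=4$ the invariance follows from (6.2) below and the case $n=4$.

The functions $u$ in the statement form a finite-dimensional space, by Lemma 2.2. Dilations act on it, and dilation by $\lambda$ acts as a scalar. So the space is spanned by homogeneous functions $R^{s'-\nu}\phi$ with $\operatorname{Re}s'=\operatorname{Re}s$. For $g\in C_0^\infty(0,\infty)$,

$$P\big(R^{-\nu-1/2}g\,\phi\big)=R^{-\nu-1/2}(B_{s'}g)\,\phi .\tag{6.1}$$

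Since these functions are conservative, $s'^2$ is real, and so $\phi\in\mathcal K_n$. For the same reason, functions $\phi$ with different $s'^2$ are orthogonal. Conjugation preserves each eigenspace, so $\mathcal K_n$ has a real orthonormal basis of such functions.

Apply Lemma 2.1(iv), with $E=s'^2$, to the function in (6.1), for a fixed $g$ supported very near $R=1$. This bounds $s'^2$ from below. The compactness in Lemma 2.1(ii) now gives $\dim\mathcal K_n<\infty$. ∎

Test against the functions (6.1) and use Lemma 2.1(iii). This shows that the orthogonal projection onto $\mathcal K_n$, applied on each sphere, preserves $\mathcal D_{\rm loc}$ and commutes with $P$. Its range consists of conservative functions. Write $u=u^{\mathcal K}+u^\perp$ accordingly.

### 6.2. Construction

For each basis element of $\mathcal K_n$ choose $s\in[0,1)$ or $s\in-i\mathbb R_+$, and give $B_s$ the boundary condition $g\sim cR^{1/2+s}$. These are the homogeneous Bessel operators of [6]. They are maximal dissipative, with spectrum $[0,\infty)$, and they satisfy (R1)–(R3).

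Define $H_n$ to be their direct sum on the $\mathcal K_n$-sector. On the orthogonal sector, let it act as $P$ on

$$\{u=u^\perp\in\mathcal D_{\rm loc}:\ u,\ u/R,\ Pu\in L^2\}.\tag{6.2}$$

For $n\ge6$, (6.2) is the whole domain.

**Theorem 6.2.** *$H_n$ is a regular realisation. In particular, for every $|\zeta|<1$ and every $N$, the construction yields a contraction semigroup $e^{-itH_N}$, $t\ge0$, which is covariant under dilation by $e^{\pi/s_0}$.*

*Proof.* We work in the orthogonal sector throughout.

*Step 1: the estimate at the origin.* By Lemmas 2.2 and 6.1, $P(s)$ is invertible for all imaginary $s$. The Floquet transform
$$\hat u(s)=R^{-s}\sum_j\lambda^{j(\nu-s)}u(\lambda^j\,\cdot)$$
satisfies $\widehat{R^2Pu}=P(s)\hat u$. On a segment $[\gamma,\gamma+2is_0]$, Parseval's identity identifies the $L^2$ norm of $\hat u$ with a multiple of $\|R^{-1-\gamma}u\|$, for $\gamma=0$ exactly and otherwise up to equivalence. Hence

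$$\|u/R\|\le C\|R\,Pu\|,\qquad u\in\mathcal D_c .\tag{6.3}$$

*Step 2: Green's identities.* Put $\varrho=\min(R,1)$ and
$$\mathcal W=\{u\in\mathcal D_{\rm loc}:\ u/\varrho,\ \varrho Pu\in L^2\}.$$
Lemma 2.1(ii), rescaled to each shell, shows that $\|\varrho[P,\chi_k]u\|\to0$ for $u\in\mathcal W$. So $\mathcal D_c$ is dense in $\mathcal W$. It follows that, for $u,v\in\mathcal W$,

$$\int u\,Pv=\int v\,Pu,\qquad-2\operatorname{Im}\langle u,Pu\rangle=\mathfrak D(u)\ge0 .\tag{6.4}$$

*Step 3: the resolvent.* Let $E<0$ or $E=i$. We claim that $P-E:\mathcal W\to\varrho^{-1}L^2$ is bijective.

Near the origin, use (6.3), where the term containing $E$ can be absorbed. On shells of large radius, use Lemma 2.1(iv) after rescaling; the commutators with $\eta_j$ gain a factor $R^{-1}$ and can be absorbed too. This gives
$$\|u/\varrho\|\le C\|\varrho(P-E)u\|+C\|u\|_O$$
for some $O\Subset X_n\setminus\{0\}$. So the range is closed. By Lemma 2.1(iii), its annihilator lies in the kernel. It therefore suffices to prove injectivity.

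Let $(P-E)u=0$ with $u\in\mathcal W$. If $E=i$, then (6.4) gives $u=0$. If $E<0$, then (6.4) shows that $u$ is conservative.

- For $n\ge6$, Lemma 4.2 and Theorem 5.2 show that $u$ solves $(-\Delta-E)u=0$ on all of $X_n$. Hence $u=0$.
- For $n\le5$, every dilate of $u$ is a conservative element of $\mathcal W$, with a different eigenvalue. By (6.4) it is orthogonal to $u$. Continuity of dilations gives $u=0$.

Thus $H_n-E$ has a bounded inverse, and the graph norm of $H_n$ controls $\|u/\varrho\|$. Together with (6.4), this proves (R1) and (R2).

*Step 4.* The operator $R\partial_R$ differs from $-\frac14[P,R^2]$ by a constant. Summing Lemma 2.1(ii) over the shells therefore shows that $\chi(R^2)R\partial_R$ is of lower order, and that $\chi(R^2)$ preserves the domain. Compactness follows from Lemma 2.1(ii) and the bound on $\|u/\varrho\|$. This is (R3). ∎

### 6.3. Absence of further parameters

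**Lemma 6.3.** *If $u\in\mathcal D_{\rm loc}$, $u,Pu\in L^2$ and $\mathfrak D(u)<\infty$, then $u^\perp\in\mathcal D(H_n)$.*

*Proof.* We may assume that $u=u^\perp$ and that $u$ is supported in $R\le1$. Then $\hat u(s)$ is holomorphic for $\operatorname{Re}s<-1$, and $\widehat{R^2Pu}$ is holomorphic for $\operatorname{Re}s<1$. By the analytic Fredholm theorem, $P(s)^{-1}$ is meromorphic.

In the inverse Floquet transform, shift the contour from $\operatorname{Re}s=-1-\epsilon$ to $\operatorname{Re}s=0$. This gives $u=u_0+v$, where $u_0/R$ and $RPu_0$ are in $L^2$. The sum of residues $v$ lies in a finite-dimensional space $V$ of solutions of $Pv=0$. This space is invariant under
$$Tv=\lambda^{-\nu}v(\cdot/\lambda),$$
and the eigenvalues of $T$ on it are of the form $\lambda^{-s}$ with $\operatorname{Re}s<0$.

Let $V_0\subset V$ consist of the elements that are square integrable near $0$ and satisfy $\sup_{j\ge0}\mathfrak d(\eta_jv,\eta_jv)<\infty$. It is a $T$-invariant subspace. It contains our $v$, by the hypothesis on $u$ and by Lemma 2.1(ii) for $u_0$.

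If $V_0\ne\{0\}$, it contains an eigenvector $v_1$ of $T$. Square integrability gives $-1<\operatorname{Re}s<0$. Moreover,
$$\mathfrak d(\eta_jv_1,\eta_jv_1)=\lambda^{-2j\operatorname{Re}s}\,\mathfrak d(\eta_0v_1,\eta_0v_1).$$
This is bounded in $j\ge0$, so $v_1$ is conservative. Since $v_1$ lies in the orthogonal sector, Lemma 6.1 gives $v_1=0$, a contradiction. Hence $v=0$ and $u/R\in L^2$. ∎

**Theorem 6.4.** *Let $|\zeta|<1$.*

*(i) For $n\ge6$, $H_n$ is the only maximal dissipative realisation. Thus every choice of regular realisations $H_4,H_5$ extends in exactly one way to all particle numbers.*

*(ii) Let $n\ge6$. Let $H^\epsilon$ be any maximal dissipative operators on $\mathcal H_n$ that agree with a realisation for $R>\epsilon$. That is, $\mathcal D(H^\epsilon)$ contains the elements of $\mathcal D_c$ supported there, on which $H^\epsilon=P$; and every $u\in\mathcal D(H^\epsilon)$ is of class $\mathcal D_{\rm loc}$ there, with $H^\epsilon u=Pu$. Then $(H^\epsilon-i)^{-1}\to(H_n-i)^{-1}$ strongly as $\epsilon\to0$.*

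*(iii) For $n=4,5$, let $H'$ be a maximal dissipative realisation. The range of $(H'-i)^{-1}-(H_n-i)^{-1}$ lies in a fixed space of dimension $\dim\mathcal K_n$. If $H'$ satisfies (R1), it is therefore determined by a finite matrix.*

*Proof.* Let $f\in\mathcal H_n$ and $u_\epsilon=(H^\epsilon-i)^{-1}f$. Fix $k$ and take $\epsilon$ small. Apply dissipativity to $u_\epsilon-\chi_ku_\epsilon$, and use Lemma 2.1(v). This gives
$$-2\operatorname{Im}\langle u_\epsilon,H^\epsilon u_\epsilon\rangle\ \ge\ \mathfrak d\big(u_\epsilon,(2\chi_k-\chi_k^2)u_\epsilon\big)\ \ge\ \mathfrak d(u_\epsilon,\chi_ku_\epsilon).$$
The second inequality holds because $\chi_k(1-\chi_k)$ is a sum of squares of admissible functions. Therefore

$$2\|u_\epsilon\|^2+\mathfrak d(u_\epsilon,\chi_ku_\epsilon)\le-2\operatorname{Im}\langle u_\epsilon,f\rangle .\tag{6.5}$$

Let $u$ be a weak limit of $u_\epsilon$ along a sequence. By Lemma 2.1, $u\in\mathcal D_{\rm loc}$ and $(P-i)u=f$, and the convergence holds locally in the graph norm. Letting first $\epsilon\to0$ and then $k\to\infty$ in (6.5), we obtain
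$$2\limsup\|u_\epsilon\|^2+\mathfrak D(u)\le-2\operatorname{Im}\langle u,f\rangle .$$

For $n\ge6$, Lemma 6.3 now gives $u=(H_n-i)^{-1}f$. By (6.4), the right-hand side equals $2\|u\|^2+\mathfrak D(u)$. Hence $u_\epsilon\to u$ strongly, which proves (ii).

Taking $H^\epsilon$ constant proves uniqueness in (i). The second assertion of (i) follows by induction, since for $n\ge6$ we used only that the preceding operators are regular realisations.

For $n=4,5$, the same argument with $H^\epsilon=H'$ shows that the two resolvents have the same component in the orthogonal sector. In each channel of $\mathcal K_n$, their difference is an $L^2$ solution of $(B_s-i)g=0$, and such solutions form a line. Under (R1), the difference of the resolvents equals its own transpose, so it is given by a matrix on this space. ∎

**Corollary 6.5.** *Let $N\ge6$. If $\|e^{-itH_N}\psi\|=\|\psi\|$ for all $t\ge0$, then $e^{-itH_N}\psi=e^{it\Delta}\psi$ for all $t\ge0$.*

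*Proof.* Such vectors form a closed invariant subspace $M$, on which $H_N$ is symmetric. The resolvent preserves $M$ in the upper half-plane and, by continuity, on the negative axis. So $H_N|_M$ is self-adjoint and non-negative. By (6.4), the elements of its domain are conservative.

Let $\psi\in M$ have bounded spectral support. Then $\Psi=\cosh(x_0\sqrt{H_N|_M})\,\psi$ and its complex conjugate are solutions in the sense of Section 4. By Lemma 4.2 and Theorem 5.2, $\Psi$ is harmonic, and the collisions of four or more particles are again removable. Hence $H_N\psi=-\Delta\psi$ as distributions on all of $X_N$. These vectors form a core for $H_N|_M$, which is therefore a restriction of the free Hamiltonian. ∎
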